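# One general factor suffices: the Rose–Terao–Yuzvinsky theorem for arbitrary forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burity, Ramos, Simis and Tohăneanu proved that the Jacobian ring of a product of general forms of degree at least two has depth zero, and computed its Betti numbers. We show that depth zero needs only one general factor of degree at least two, with no hypothesis on the others. More generally, it holds for a general element of any nonzero homogeneous ideal, in every degree at least two above the initial degree. We also extend the Betti number formula to the product of an arbitrary tame form with smooth forms transversal to it, and we decide when a transversal product of singular forms has depth zero.

## 1. Introduction

Let $R=K[x_1,\dots,x_n]$ with $n\ge3$, and let $\mathfrak m=(x_1,\dots,x_n)$. For a form $F$ of degree $D$, let $J_F$ be the ideal of its partial derivatives, and put
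$$N(F)=H^0_{\mathfrak m}(R/J_F)=J_F^{\rm sat}/J_F.$$
Following [BRST], we say that $F$ has the **RTY property** if $N(F)\neq0$. Equivalently, $\operatorname{depth}R/J_F=0$, or $\operatorname{pd}R/J_F=n$.

Throughout, $K$ is algebraically closed, of characteristic $0$ or greater than $D$. "General" means "in a dense Zariski open set". A form is *smooth* if it defines a smooth projective hypersurface.

### Known results

Rose–Terao [RT] and Yuzvinsky [Y] found the minimal resolution of $R/J_F$ for a generic arrangement of at least $n+1$ hyperplanes. It has length $n$.

The main theorem of Burity–Ramos–Simis–Tohăneanu [BRST, Theorem 3.6] treats $F=f_1\cdots f_m$ with **all** $f_i$ general of degree at least $2$. It gives the RTY property and the Betti numbers
$$\beta_i(R/J_F)=\binom{m+n-1}{m+i-1}\binom{m+i-3}{m-1},\qquad 2\le i\le n. \tag{1}$$

For $F=gf$ with $f$ smooth of degree $d$, [BRST, Proposition 4.2 and Theorem 4.5] give three sufficient conditions for the RTY property. Each restricts $g$:

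- a transversality condition, which forces $V(g)$ to have isolated singularities;
- $g\notin J_f$, which forces $\deg g\le n(d-2)$;
- $\deg g=d$, together with a condition on the syzygies of $J_g$.

Dimca and Sticlaru later found the graded resolution for two classes of normal crossing divisors. The first is $n$ independent hyperplanes plus one smooth hypersurface [DS1]. The second is all such divisors with smooth components when $n=3$ [DS2], using work of Kahle–Schenck–Sturmfels–Wiesmann. In [DS2, §1] they ask for the degrees of the minimal Jacobian syzygies in higher dimension. Abe and Denham [AD] describe the effect of adding a generic hyperplane on the logarithmic $1$-forms of a hyperplane arrangement, under a bound on projective dimension.

### New results

**Theorem A.** *Let $d\ge2$. Let $G\in R[v]$ be weighted homogeneous of degree $D$, where $\deg v=d$. Suppose that $G$, as a polynomial in $v$, has $k\ge1$ simple roots in the algebraic closure of $K(x_1,\dots,x_n)$. Let $f$ be either*

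1. *a general form of degree $d$, or*
2. *$f_0\circ A$, where $f_0$ is any given smooth form of degree $d$ and $A\in GL_n(K)$ is general.*

*Then $F=G(x,f(x))$ satisfies*
$$\dim_K N(F)\ \ge\ k\,(d-1)^n .$$
*In particular, $F$ has the RTY property.*

**Corollary A.**

(a) *For **every** nonzero form $g$ and for $f$ as in Theorem A, the product $gf$ has the RTY property, and $\dim_K N(gf)\ge(d-1)^n$.*

(b) *If $\mathfrak a\subseteq R$ is any homogeneous ideal with $\mathfrak a_{D-2}\ne0$, then a general $F\in\mathfrak a_D$ has the RTY property.*

Theorem A does not follow from transversality, because there are reduced forms $g$ to which no hypersurface is transversal. Section 5 gives such a form. It also shows that (a) fails for $d=1$, even when $g$ is not a cone.

To state the resolution theorem, let $g$ be a reduced form, possibly $g=1$. Put
$$\operatorname{Der}(g)=\{\theta\in \operatorname{Der}_K R:\theta g\in(g)\},\qquad T_x(g)=\{\theta(x):\theta\in\operatorname{Der}(g)\}\subseteq K^n .$$
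Forms $h_1,\dots,h_m$ with reduced product are **transversal** if the map $K^n\to\bigoplus_i K^n/T_x(h_i)$ is onto for every $x\neq0$.

If $f$ is smooth and $x\ne 0$, then $T_x(f)$ is $\ker \mathrm df(x)$ when $f(x)=0$, and is $K^n$ otherwise. So for smooth forms, transversality means normal crossings.

Let $\Omega^p$ be the module of polynomial $p$-forms, graded by $\deg x_j=\deg\mathrm dx_j=1$. Saito's module of logarithmic $p$-forms [S] is
$$\Omega^p(g)=\{\omega\in g^{-1}\Omega^p:\ \mathrm dg\wedge\omega\in\Omega^{p+1}\}.$$
The form $g$ is **tame** if $\operatorname{pd}\Omega^p(g)\le p$ for all $p$. Free divisors, all reduced plane curves, and all projective hypersurfaces with isolated singularities are tame (see §3.3).

For a graded module $M$, write $P(M)=\sum\beta_{ij}(M)s^it^j$, and set
$$\Psi_g=\sum_pP(\Omega^p(g))\,u^p .$$
The symbol $[u^k]$ denotes the coefficient of $u^k$.

**Theorem B.** *Let $g$ be reduced. Let $f_1,\dots,f_m$ ($m\ge1$) be smooth forms of degrees $d_i$ such that $g,f_1,\dots,f_m$ are transversal. Assume*
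$$\mathrm df_i\in\mathfrak m\,\Omega^1(g)\quad\text{for all }i, \tag{$*$}$$
*which is automatic when $d_i\ge2$. Put $F=gf_1\cdots f_m$. Then the formula*
$$P(R/J_F)=1+n\,s\,t^{D-1}+s^2t^{2D-n}\,[u^{n-2}]\ \frac{(1+u)^{m-1}\,\Psi_g}{\prod_{i=1}^m(1-st^{d_i}u)} \tag{2}$$
*holds if and only if $g$ is tame. In that case $F$ is tame, and*
$$\Psi_F\equiv\Psi_g\prod_{i=1}^m\frac{1+u}{1-st^{d_i}u}\pmod{u^{n-1}}. \tag{3}$$

Formula (1) is the case $g=1$, $t=1$. The graded Betti numbers of $R/J_F$ in [RT], [Y], [DS1] and [DS2] are also special cases. Corollary 3.2 answers the question of Dimca and Sticlaru.

Finally, all the factors may be singular.

**Theorem C.** *Let $h_1,\dots,h_m$ ($m\geq2$) be transversal nonconstant forms. Their product fails the RTY property if and only if, after a linear change of coordinates, the $h_i$ involve pairwise disjoint sets of variables.*

## 2. Proof of Theorem A

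We replace the partial derivatives of $f$ by new variables $\xi_j$. The resulting universal Jacobian ring has components of dimension $n$. We then show that, on specializing $\xi_j$ to $\partial_jf$, these components leave a nonzero submodule of finite length.

### 2.1. A lemma on multiplicities

Let $S$ be a positively graded polynomial ring over $K$, with irrelevant ideal $S_+$. For a finitely generated graded module $L$ with Hilbert series $H_L$ and $\dim L\le r$, put
$$e_r(L)=\lim_{t\to1^-}(1-t)^rH_L(t).$$
The next lemma is a form of the principle that arithmetic degree does not drop under hypersurface sections (compare [MV]).

**Lemma 2.1.** *Let $M$ be a finitely generated graded $S$-module, and let $y=(y_1,\dots,y_r)$ be homogeneous elements of degree $\delta\ge1$. Suppose the Koszul homology $H_i(y;M)$ has finite length for all $i>0$. Then every graded submodule $L\subseteq M$ with $\dim L\le r$ satisfies*
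$$\dim_KH^0_{S_+}(M/yM)\ge\delta^r e_r(L).$$

*Proof.* We use induction on $r$. The case $r=0$ is clear, so let $r\geq1$.

The module $H_r(y;M)$ is a shift of $0:_M(y)$, and it has finite length. So no associated prime of $M$ other than $S_+$ contains all the $y_i$. After an invertible $K$-linear change of the $y_i$, we may assume that $y_1$ lies in none of these primes. Then $0:_My_1$ has finite length.

Thus $y_1$ is $M$-regular away from $S_+$. There the modules $H_i(y_2,\dots,y_r;M/y_1M)$ and $H_i(y;M)$ agree. Hence the former have finite length for $i>0$.

We may enlarge $L$ to the largest submodule of $M$ of dimension at most $r$, which is graded. Every associated prime $\mathfrak p$ of $M/L$ then has $\dim S/\mathfrak p>r$. So $L_{\mathfrak p}=0$, and $\mathfrak p$ is a nonmaximal associated prime of $M$. It follows that $y_1$ is a nonzerodivisor on $M/L$, and therefore
$$L/y_1L\hookrightarrow M/y_1M .$$

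Finally,
$$H_{L/y_1L}=(1-t^\delta)H_L+t^\delta H_{0:_Ly_1},$$
and the last term is a Laurent polynomial with nonnegative coefficients. Hence $\dim L/y_1L\le r-1$ and $e_{r-1}(L/y_1L)\ge\delta e_r(L)$. The induction hypothesis applied to $M/y_1M$ finishes the proof. ∎

### 2.2. The universal Jacobian ring

From now on, let $S=K[x_1,\dots,x_n,\xi_1,\dots,\xi_n]$, with $\deg x_j=1$ and $\deg\xi_j=d-1$. This grading is positive because $d\ge2$.

Put $w=\frac1d\sum x_j\xi_j$, and define
$$\mathcal J=\big(G_{x_j}(x,w)+G_v(x,w)\,\xi_j\ :\ 1\le j\le n\big),\qquad M=S/\mathcal J .$$
Here the partial derivatives of $G$ are taken in $R[v]$, before substituting $v=w$. The generators of $\mathcal J$ are homogeneous of degree $D-1$.

For $f\in R_d$, put $y_j=\xi_j-\partial_jf$. These elements form an $S$-regular sequence, each has degree $d-1$, and $S/(y)=R$. By Euler's formula $w$ maps to $f$. The chain rule therefore gives
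$$M/yM=R/J_F,\qquad F=G(x,f). \tag{4}$$

**Lemma 2.2.** *$M$ has a graded submodule $L$ of dimension $n$ with $e_n(L)\ge k$.*

*Proof.* Consider the varieties
$$W=V(\mathcal J)\cap\{G_v(x,w)\ne0\}\subseteq K^{2n},\qquad Y=\{G=0,\ G_v\ne0\}\subseteq K^{n+1}.$$
The weighted Euler formula is $\sum x_jG_{x_j}+d\,vG_v=DG$. It gives
$$\sum_jx_j\big(G_{x_j}(x,w)+G_v(x,w)\xi_j\big)=D\,G(x,w).$$
So $(x,\xi)\mapsto(x,w)$ maps $W$ to $Y$.

Conversely, given $(x,v)\in Y$, put $\xi_j=-G_{x_j}/G_v$. The Euler formula gives $w=v$, so $(x,\xi)\in W$. These two maps are inverse isomorphisms over the $x$-space $K^n$.

The projection $Y\to K^n$ is étale, and its geometric generic fibre has $k$ points. Since $W$ is open in $V(\mathcal J)$, its components correspond to minimal primes $\mathfrak p_1,\dots,\mathfrak p_c$ of $\mathcal J$. These primes are homogeneous. Each $S/\mathfrak p_i$ has dimension $n$ and contains $R$. The degrees $k_i$ of the corresponding field extensions add up to $k$.

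The ring $S/\mathfrak p_i$ contains $k_i$ homogeneous elements that are linearly independent over $R$. Comparing Hilbert series gives $e_n(S/\mathfrak p_i)\ge k_i$.

Each $\mathfrak p_i$ is associated to $M$, so some shift $(S/\mathfrak p_i)(-a_i)$ embeds in $M$. The resulting map
$$\bigoplus_i(S/\mathfrak p_i)(-a_i)\to M$$
is injective after localizing at each $\mathfrak p_i$. These are all the associated primes of its source, so it is injective. Let $L$ be its image. ∎

### 2.3. Specialization

The use of generic flatness in the next lemma follows Miller and Speyer [MS].

**Lemma 2.3.** *For $f$ as in either case of Theorem A, the module $H_i(y;M)$ has finite length for all $i>0$.*

*Proof.* Let $T=R_d$ in case 1 and $T=GL_n$ in case 2. Write $f_\tau$ for the form given by $\tau\in T$. Put $U=K^n\setminus\{0\}$, and consider
$$\psi:T\times U\to\operatorname{Spec}S,\qquad(\tau,x)\mapsto(x,\mathrm df_\tau(x)).$$
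We claim that $\psi$ is flat.

In case 1, the linear map $f\mapsto\mathrm df(x)$ is onto for each $x\ne0$. Indeed, in coordinates with $x=(1,0,\dots,0)$, the forms $x_1^{d-1}x_j$ map to a basis. So $\psi$ is a surjection of vector bundles over $U$, followed by an open immersion.

In case 2, the source and target are smooth and irreducible, of dimensions $n^2+n$ and $2n$. By the fibre dimension criterion for flatness [M, Theorem 23.1], it suffices to show that all fibres have dimension at most $n^2-n$.

Let $A$ lie in the fibre over $(x,\xi)$. Put $z=Ax\neq0$ and $\eta=\mathrm df_0(z)$. Then $\eta\ne0$ because $f_0$ is smooth, and
$$Ax=z,\qquad\eta A=\xi. \tag{5}$$
Euler's formula gives $d\,f_0(z)=\eta z=\xi x$. So $z$ lies on a fixed hypersurface, of dimension $n-1$. For fixed $z$, two solutions of (5) differ by an element of $\operatorname{Hom}(K^n/Kx,\ker\eta)$, which has dimension $(n-1)^2$. The fibre therefore has dimension at most $(n-1)+(n-1)^2=n^2-n$. This proves the claim.

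Let $\mathbb F$ be a finite free resolution of $M$ over $S$. By flatness, $\psi^*\mathbb F$ resolves $\psi^*M$. By generic flatness, $\psi^*M$ is flat over a dense open set $T^\circ\subseteq T$. For $\tau\in T^\circ$, the restriction of $\psi^*\mathbb F$ to $\{\tau\}\times U$ is therefore still acyclic.

This restriction is $(\mathbb F\otimes_S S/(y))|_U$ for $f=f_\tau$. So for $i>0$, the finitely generated $R$-module $\operatorname{Tor}^S_i(M,S/(y))=H_i(y;M)$ is supported at the origin. ∎

**Proof of Theorem A.** Lemmas 2.2 and 2.3 allow us to apply Lemma 2.1 with $r=n$ and $\delta=d-1$. By (4), the result is $\dim_KN(F)\ge k(d-1)^n$. ∎

**Proof of Corollary A.** For (a), take $G=gv$.

For (b), choose $0\ne a\in\mathfrak a_{D-2}$. For any $b\in\mathfrak a_D$, apply Theorem A to $G=av+b$ with $d=2$. It shows that the RTY forms are dense in $b+aR_2$, so $b$ lies in their closure. Hence the RTY forms are dense in $\mathfrak a_D$.

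On the other hand, $\operatorname{pd}R/J_F$ is constant on a dense open subset of $\mathfrak a_D$. To see this, spread out the minimal resolution over the function field of $\mathfrak a_D$ and use generic flatness. By density, this constant is $n$. ∎

## 3. Proof of Theorem B

### 3.1. Logarithmic forms

We recall two standard facts (see [S]). Let $E=\sum x_j\partial_j$, and let $\iota_\theta$ denote contraction with $\theta$.

**(L1)** *$\Omega^\bullet(g)$ is closed under contraction with $\operatorname{Der}(g)$ and under wedge products.*

The first assertion follows from the identity
$$\theta(g)\,\omega=\iota_\theta(\mathrm dg\wedge\omega)+\mathrm dg\wedge\iota_\theta\omega .$$
With $\theta=\partial_j$, the same identity shows that $(\partial_jg)\,\omega$ lies in the subalgebra $\Omega^\bullet+\frac{\mathrm dg}g\wedge\Omega^\bullet$, which is contained in $\Omega^\bullet(g)$. So for logarithmic $\omega,\omega'$, multiplication by any $(\partial_jg)^2$ or by $g^2$ takes $\omega\wedge\omega'$ into $\Omega^\bullet(g)$. These multipliers have no common factor, so $\omega\wedge\omega'\in\Omega^\bullet(g)$.

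**(L2)** *For a nonconstant reduced form $h$, put $Z^p(h)=\{\omega\in h^{-1}\Omega^p:\mathrm dh\wedge\omega=0\}$. Then, as graded modules,*
$$\Omega^p(h)\cong Z^p(h)\oplus Z^{p+1}(h).$$

Indeed, $\iota_E/\deg h$ is a contracting homotopy for the complex $(\Omega^\bullet(h),\frac{\mathrm dh}h\wedge)$.

Each $\Omega^p(g)$ is a submodule of a free module, so it has projective dimension at most $n-1$. Tameness is therefore a condition only for $p\le n-2$.

### 3.2. Adding one factor

Step 1 below adapts the known acyclicity argument for the Solomon–Terao complex of a tame hyperplane arrangement (see [AMMN, Theorem 1.5]). Step 2 shows that no Betti numbers cancel.

**Proposition 3.1.** *In Theorem B, let $m=1$, and write $f=f_1$ and $d=d_1$. Suppose $g$ is tame. Then*
$$P(Z^p(F))=\sum_{q=0}^{p-1}(st^d)^{p-1-q}\,P(\Omega^q(g))\qquad(1\le p\le n-1). \tag{6}$$
*Moreover, the $n$ partial derivatives of $F$ minimally generate $J_F$.*

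*Proof.* Put
$$\alpha=f\,\frac{\mathrm dF}F=\mathrm df+f\,\frac{\mathrm dg}g\in\Omega^1(g)_d .$$

*Step 1: an exact sequence.* We first show that
$$Z^p(F)=f^{-1}\ker\big(\alpha\wedge:\Omega^p(g)\to\Omega^{p+1}(g)\big). \tag{7}$$
The inclusion $\supseteq$ is clear. For the other, let $\eta\in g^{-1}\Omega^p$ satisfy $\alpha\wedge\eta=0$. Then $f\,\mathrm dg\wedge\eta=-\mathrm df\wedge g\eta$ is a polynomial form, and so is $g\,\mathrm dg\wedge\eta$. Since $f$ and $g$ are coprime, $\mathrm dg\wedge\eta$ is polynomial. Thus $\eta\in\Omega^p(g)$, which proves (7).

By (L1), the cohomology of $(\Omega^\bullet(g),\alpha\wedge)$ is killed by
$$\iota_\theta\alpha=\theta f+f\,\theta(g)/g\qquad\text{for every }\theta\in\operatorname{Der}(g).$$
For $\theta=E$ this element is $Df$. So the cohomology is killed by $f$ and by all the $\theta f$. By transversality, these polynomials have no common zero other than the origin. Hence the cohomology has finite length.

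The Peskine–Szpiro acyclicity lemma [E, Lemma 20.11] says the following. Suppose a complex $0\to C_n\to\dots\to C_0$ of finitely generated modules has $\operatorname{depth}C_i\ge i$, and its homology in positive degrees has finite length. Then that homology is zero.

By tameness, this applies to $C_i=\Omega^{n-i}(g)$. Together with (7), it gives a graded exact sequence for each $1\le p\le n-1$:
$$0\to\Omega^0(g)(-(p-1)d)\xrightarrow{\alpha}\cdots\xrightarrow{\alpha}\Omega^{p-2}(g)(-d)\xrightarrow{\alpha}\Omega^{p-1}(g)\xrightarrow{\alpha/f}Z^p(F)\to0. \tag{8}$$

*Step 2: no cancellation.* Form the graded-commutative algebra
$$\mathcal A=\Omega^\bullet(g)\otimes_K\textstyle\bigwedge(\epsilon_1,\dots,\epsilon_n),$$
in which $1$-forms and the $\epsilon_j$ are odd. Let $\partial$ be the odd derivation that kills $\Omega^\bullet(g)$ and sends $\epsilon_j$ to $x_j$. This is the Koszul differential.

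Let $\mathcal B$ be the quotient of $\mathcal A$ by the ideal $\Omega^{\ge p}(g)\otimes\bigwedge(\epsilon)$. Give $\Omega^q(g)\otimes\bigwedge^i$ homological degree $p-1-q+i$. Give each $\epsilon_j$ internal degree $1$, and shift the internal degrees of $\Omega^q(g)$ as in (8). By (8), the complex $(\mathcal B,\partial+\alpha\wedge)$ computes $\operatorname{Tor}^R(Z^p(F),K)$.

By $(*)$, we can write $\alpha=\sum x_j\alpha_j$ with $\alpha_j\in\Omega^1(g)_{d-1}$. Put
$$\gamma=\prod_{j=1}^n(1+\epsilon_j\alpha_j).$$
This is an even invertible element of $\mathcal A$. Multiplication by $\gamma$ preserves both gradings on $\mathcal B$.

Since $\alpha_j^2=0$, we have
$$\partial(1+\epsilon_j\alpha_j)=x_j\alpha_j=x_j\alpha_j(1+\epsilon_j\alpha_j).$$
Hence $\partial\gamma=\alpha\gamma$, and so
$$\partial(\gamma b)=\gamma(\partial b+\alpha b)\qquad\text{for all }b\in\mathcal B.$$
Thus multiplication by $\gamma$ is an isomorphism $(\mathcal B,\partial+\alpha\wedge)\cong(\mathcal B,\partial)$. The right side is the direct sum of the shifted Koszul complexes of the modules $\Omega^q(g)$ with $q<p$. This proves (6).

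*Step 3: minimal generators.* A syzygy $(a_1,\dots,a_n)$ of the partial derivatives of $F$ corresponds to the form
$$F^{-1}\sum_j(-1)^{j-1}a_j\,\mathrm dx_1\wedge\cdots\wedge\widehat{\mathrm dx_j}\wedge\cdots\wedge\mathrm dx_n .$$
Comparing degrees, we get
$$\ker\big(R(1-D)^n\to J_F\big)\cong Z^{n-1}(F)(n-2D). \tag{9}$$
By (8) and $(*)$,
$$Z^{n-1}(F)=f^{-1}\alpha\wedge\Omega^{n-2}(g)\subseteq F^{-1}\mathfrak m\,\Omega^{n-1}.$$
So every syzygy has all its entries in $\mathfrak m$. ∎

**Proof of Theorem B.** Suppose $g$ is tame, and put $F_1=gf_1$. Formula (6) gives $\operatorname{pd}Z^p(F_1)\le p-1$ for $1\le p\le n-1$. Also $Z^0(F_1)=0$. By (L2), $F_1$ is tame and
$$\Psi_{F_1}\equiv\frac{(1+u)\Psi_g}{1-st^{d_1}u}\pmod{u^{n-1}}.$$

To iterate, we check the hypotheses for $F_1,f_2,\dots,f_m$. Condition $(*)$ persists because $\Omega^1(g)\subseteq\Omega^1(F_1)$. Transversality persists provided
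$$T_x(F_1)\supseteq T_x(g)\cap T_x(f_1)\qquad\text{for all }x\neq0 .$$
If $f_1(x)\ne0$, this follows from $f_1\operatorname{Der}(g)\subseteq\operatorname{Der}(F_1)$.

If $f_1(x)=0$, transversality provides $\theta_0\in\operatorname{Der}(g)$ with $(\theta_0f_1)(x)=1$. Let $\theta\in\operatorname{Der}(g)$ satisfy $(\theta f_1)(x)=0$. Then $(\theta_0f_1)\theta-(\theta f_1)\theta_0$ lies in $\operatorname{Der}(F_1)$ and has value $\theta(x)$ at $x$. This proves the inclusion.

By induction, $F$ is tame and (3) holds. Now put $g'=gf_1\cdots f_{m-1}$. Proposition 3.1 and (9), applied to $g'$ and $f_m$, give
$$P(R/J_F)=1+nst^{D-1}+s^2t^{2D-n}[u^{n-2}]\frac{\Psi_{g'}}{1-st^{d_m}u}.$$
Substituting (3) for $g'$ gives (2).

Conversely, suppose (2) holds. All terms in the expansion of its right side have nonnegative coefficients. For each $q\le n-2$, these terms include
$$s^2t^{2D-n}(st^{d_1})^{n-2-q}P(\Omega^q(g)).$$
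The left side has degree at most $n$ in $s$. Hence $\operatorname{pd}\Omega^q(g)\le q$, and $g$ is tame. ∎

### 3.3. Explicit cases

**Free divisors.** Suppose $\operatorname{Der}(g)$ has a homogeneous basis whose coefficients have degrees $e_1,\dots,e_n$. By [S], $\Omega^p(g)=\bigwedge^p\operatorname{Der}(g)^*$. So $g$ is tame, and
$$\Psi_g=\prod_{j=1}^n(1+t^{1-e_j}u).$$
Setting $t=1$ in (2) shows that the total Betti numbers are those in (1), whatever the free divisor $g$ is.

If all $e_j\ge1$, then $\Omega^1(g)$ is generated in degrees at most $0$. In that case $(*)$ also holds for linear $f_i$.

**Isolated singularities.** Suppose $V(g)\subset\mathbb P^{n-1}$ has at most isolated singularities. Then $J_g$ has height at least $n-1$, so the Koszul complex $(\Omega^\bullet,\mathrm dg\wedge)$ is exact in degrees at most $n-2$. For $1\le p\le n-2$, its truncation is a free resolution of a shift of $Z^p(g)$, of length $p-1$.

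The module $Z^{n-1}(g)$ is a second syzygy of $R/J_g$, so its projective dimension is at most $n-2$. By (L2), $g$ is tame. Formula (2) then computes the Betti table of $R/J_F$ from that of $R/J_g$ and the degrees.

**Normal crossings.** Here the factors may have any degrees, including $1$.

**Corollary 3.2.** *Let $F=f_1\cdots f_m$ define a normal crossing divisor, with all $f_i$ smooth and the linear ones listed first. Let $r$ be the minimum of $n$ and the number of linear factors, and assume $m>r$. Then*
$$P(R/J_F)=1+nst^{D-1}+s^2t^{2D-n}[u^{n-2}]\frac{(1+u)^{m-1}(1+tu)^{n-r}}{\prod_{i>r}(1-st^{d_i}u)}.$$
*In particular, the minimal Jacobian syzygies consist of*
$$\binom{n-r}{j}\binom{m-1}{n-2-j}$$
*syzygies with entries of degree $D-n+1+j$, for $0\le j\le n-2$.*

*Proof.* By the normal crossing condition, $f_1,\dots,f_r$ are linearly independent. So we may assume $f_i=x_i$ for $i\le r$.

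The form $g=x_1\cdots x_r$ is free, with $\Psi_g=(1+u)^r(1+tu)^{n-r}$. We have $T_x(g)=\bigcap_{i\le r}T_x(x_i)$, so $g,f_{r+1},\dots,f_m$ are transversal. If one of the remaining factors is linear, then $r=n$, so $(*)$ holds in all cases. Now apply Theorem B. ∎

In the excluded case $m=r$, the form $F$ is a product of independent variables and is free.

As a check, (2) reproduces two computer calculations of Dimca and Sticlaru that lie outside the scope of their resolution theorems.

- For three concurrent lines and a transversal conic, it gives $1+3st^4+s^2(t^6+t^7+t^8)+s^3t^9$, as in [DS1, §2].
- For a nodal cubic and three transversal conics, it gives three syzygies of degree $7$ and four of degree $8$, as in [DS2, §1].

## 4. Proof of Theorem C

Put $F=h_1\cdots h_m$. For a nonconstant form $h$ dividing $F$, let $Q_h=R^n/\operatorname{Der}(h)$. The map $\theta\mapsto\theta h$ identifies $Q_h$ with $J_h/(h)$, up to a shift.

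Since $\operatorname{Der}(F)=\bigcap_i\operatorname{Der}(h_i)$, there is an exact sequence
$$0\to Q_F\to\bigoplus_iQ_{h_i}\to C\to0,$$
which defines $C$.

The $h_i$ are pairwise coprime, so the map
$$\bigoplus_i R/(h_i)\to R/(F),\qquad(a_i)\mapsto\sum_i a_iF/h_i,$$
is injective. By the Leibniz rule, it carries $Q_F$ onto $J_F/(F)$. Hence $C$ embeds in $R/J_F$.

The fibre of $C$ at a point $x$ is the cokernel of $K^n\to\bigoplus_i K^n/T_x(h_i)$. By transversality, $C$ has finite length.

At the origin, $T_0(h_i)$ consists of the constant derivations that kill $h_i$. Its annihilator $V_i\subseteq R_1$ is the smallest space of linear forms in which $h_i$ can be written. By Nakayama's lemma, $C=0$ if and only if the sum of the $V_i$ is direct. This happens exactly when the $h_i$ can be written in disjoint sets of variables.

If they cannot be so written, then $0\ne C\subseteq N(F)$, and $F$ has the RTY property.

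If they can, then $J_F/(F)\cong\bigoplus_i Q_{h_i}$. Put $r_i=\dim V_i$. Then $r_i\le n-1$, because $m\ge2$. There are two cases.

- If $r_i=1$, then $Q_{h_i}\cong R/(h_i)$ has depth $n-1\ge2$.
- If $r_i\ge2$, then $Q_{h_i}$ is obtained by adjoining $n-r_i$ variables to a nonzero submodule of $\operatorname{Sym}(V_i)/(h_i)$. So it has depth at least $1+n-r_i\ge2$.

Thus $H^1_{\mathfrak m}(J_F/(F))=0$. Since also $H^0_{\mathfrak m}(R/(F))=0$, we get $N(F)=0$. ∎

Call a reduced form $h$ *holonomic* if $K^n\setminus\{0\}$ is a finite union of smooth locally closed cones whose tangent space at each point $x$ lies in $T_x(h)$. Hyperplane arrangements and hypersurfaces with isolated singularities are examples.

**Corollary 4.1.** *In characteristic $0$, let $h_1,\dots,h_m$ ($m\ge2$) be nonconstant holonomic forms, and let $r_i$ be the number of essential variables of $h_i$. For general $A_i\in GL_n$, the product $\prod_i h_i\circ A_i$ has the RTY property if and only if $\sum r_i>n$.*

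*Proof.* By Kleiman's theorem [K], general translates of the finitely many cones meet transversally in the homogeneous space $K^n\setminus\{0\}$. So the forms $h_i\circ A_i$ are transversal. General subspaces of $R_1$ of dimensions $r_i$ have direct sum exactly when $\sum r_i\le n$. Now apply Theorem C. ∎

For linear forms, this is the condition $m\ge n+1$ of Rose–Terao and Yuzvinsky.

## 5. Sharpness

The bound in Theorem A is attained for $G=v$. Some genericity of $f$ is necessary, since the product of smooth conics $(x^2+yz)(x^2+y^2+yz)$ is free [BRST, §4.2].

For the other hypotheses, we use a homogeneous version of Calderón-Moreno's "four lines" divisor. In $K[x,y,z,w]$, let
$$g=xy(x+y)(xz+yw).$$
The derivations
$$x\partial_x+y\partial_y,\qquad z\partial_z+w\partial_w,\qquad y\partial_z-x\partial_w,\qquad(x+y)(x\partial_x-z\partial_z)$$
lie in $\operatorname{Der}(g)$, and their coefficient matrix has determinant $\pm g$. By Saito's criterion [S], they form a basis. None is constant, so $g$ is not a cone.

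**No hypersurface is transversal to $g$.** At each nonzero point $p$ of the plane $x=y=0$, we have $T_p(g)=Kp$. Any nonconstant reduced form $h$ vanishes at such a point, and there $Kp\subseteq T_p(h)\ne K^4$. So $g$ and $h$ are not transversal. Nevertheless, Corollary A applies to $g$.

**A general linear factor does not suffice.** Let $\ell=ax+by+cz+ew$ with $ac+be\ne0$. Applying the four basis elements to $\ell$ gives
$$\operatorname{Der}(g)\,\ell=(x,\ y,\ cz+ew).$$
This is a complete intersection of height $3$. Since $\operatorname{Der}(g)$ is free, the kernel $Z$ of the map $\operatorname{Der}(g)\to R$, $\theta\mapsto\theta\ell$, has projective dimension $1$. Now
$$RE\oplus Z=\operatorname{Der}(g\ell)=RE\oplus\operatorname{Syz}(J_{g\ell}).$$
Hence $\operatorname{pd}R/J_{g\ell}=3<4$, and $g\ell$ fails the RTY property.

This example has four consequences.

- In Corollary A(a), the condition $d\ge2$ is necessary, even for forms $g$ that are not cones.
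- In Corollary A(b), $\mathfrak a_{D-2}$ cannot be replaced by $\mathfrak a_{D-1}$.
- In Theorem A, "$f_0$ smooth" cannot be weakened to "$f_0$ reduced and not a cone". To see this, exchange the roles of $g$ and $\ell$.
- In Corollary 4.1, holonomicity cannot be dropped.

We leave one question open: whether $g\,\ell_1\cdots\ell_{n+1}$, with general linear forms $\ell_i$, has the RTY property for every non-holonomic $g$.
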